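\documentclass[letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,enumerate,tikz,hyperref}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\eps}{\epsilon}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dtv}{d_{TV}}
\renewcommand{\subset}{\subseteq}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\tikzset{vert/.style={circle,fill,inner sep=0,minimum size=0.12cm}}

\begin{document}

\title[Paths, switchings, and short cycles]{Paths, switchings, and short cycles\protect\\in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random regular graphs, cycle counts, switchings, Stein's method}
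\subjclass[2020]{05C80, 60C05, 60F05}

\begin{abstract}
Johnson proved that in a uniformly random $d$-regular graph on $n$ vertices, the numbers of cycles of lengths $3,\ldots,r$ are within $O(\sqrt r\,(d-1)^{3r/2-1}/n)$ of independent Poisson variables in total variation. We give a short proof of this theorem, which also improves the bound by a factor of $r$. We recover his approximation for the process of individual cycles as well.

The earlier proof removes a $k$-cycle by moving $2k$ edges. Ours moves two, splicing the cycle into another edge to make a path. The only result we quote is the classical bound on the solution of the one-dimensional Stein--Chen equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a uniformly random simple $d$-regular graph on $n$ vertices, with adjacency matrix $A$. For a polynomial $f$, the trace of $f(A)$ is a weighted count of closed walks in $G$, and its fluctuations come from the short cycles. To pass from polynomials to other test functions, one needs the joint law of $C_3,\ldots,C_r$ with $r$ growing, where $C_k$ is the number of $k$-cycles in $G$.

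For fixed $d$ and $r$, Bollob\'as \cite{Bol} and Wormald \cite{Wor} showed that these counts converge to independent Poisson variables $Z_k$ with means $(d-1)^k/2k$. McKay, Wormald, and Wysocka \cite{MWW} extended the approximation to the range $(d-1)^{2r-1}=o(n)$. Johnson \cite[Theorem~11]{Joh} went beyond this range by proving that
\begin{align}\label{eq:johnson}
  \dtv\bigl((C_3,\ldots,C_r),\,(Z_3,\ldots,Z_r)\bigr)\leq\frac{c\sqrt r\,(d-1)^{3r/2-1}}{n}
\end{align}
for all $d,r\geq3$, with $c$ an absolute constant. His method is presented again in \cite{Thesis}, alongside a better rate for the permutation model, and it is adapted to biregular bipartite graphs in \cite{DZ}.

Our purpose is to give a simpler proof of \eqref{eq:johnson}. We do so in Theorem~\ref{thm:counts}, where the factor $\sqrt r$ moves to the denominator. In Theorem~\ref{thm:process}, the same lemmas give Johnson's results on arbitrary collections of cycles \cite[Theorem~7, Proposition~10]{Joh}. We do not revisit the applications of \eqref{eq:johnson} to eigenvalues, for which see \cite[Section~4]{Joh}.

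Section~\ref{sec:prelims} fixes notation and proves an upper bound on subgraph probabilities. Section~\ref{sec:poisson} contains the rest of the argument.

\subsection{Switchings and size-biasing}

A switching exchanges some edges of a graph for others without changing any degree. The switching used in \cite{MWW} and \cite{Joh} deletes all the edges of a $k$-cycle, along with $k$ further edges. In \cite{Joh}, separate lists of conditions for the forward and backward moves ensure that no other short cycle is affected. The valid moves then define a reversible Markov chain, which supplies an exchangeable pair for Stein's method. The error terms are bounded with two results from \cite{MWW}: a subgraph estimate, and a count of the isomorphism types of unions of two overlapping cycles.

We instead cut the cycle at one edge and splice it into some other edge, as in Figure~\ref{fig:switching}. This produces a path of length $k+1$. There are about $2kC_k\cdot nd$ ways to make this move. There are about $nd(d-1)^k$ ways to make the reverse move, since this is the exact number of non-backtracking walks of length $k+1$ in any $d$-regular graph. Double counting suggests that
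\[
  \E\bigl[C_k\,g(C_k-1)\bigr]\approx\frac{(d-1)^k}{2k}\,\E g(C_k)
\]
for bounded $g$. This is the size-bias identity that characterizes the Poisson law, so Stein's method applies without any Markov chain. In either direction, the move can go wrong only if two of the four vertices involved are joined by an unexpected short path. One estimate, Lemma~\ref{lem:detour}, therefore replaces both lists of conditions and the classification of overlapping cycles.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
  \begin{scope}
    \foreach \i in {1,...,4} {\node[vert,label=above:$v_{\i}$] (a\i) at (\i,1) {};}
    \node[vert,label=below:$v_0$] (a0) at (1,0) {};
    \node[vert,label=below:$v_5$] (a5) at (4,0) {};
    \draw[thick] (a1)--(a2)--(a3)--(a4) (a0)--(a5);
    \draw[thick] (a1) to[bend right=25] (a4);
  \end{scope}
  \draw[<->] (4.7,0.5)--(5.8,0.5);
  \begin{scope}[xshift=5.5cm]
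    \foreach \i in {1,...,4} {\node[vert,label=above:$v_{\i}$] (b\i) at (\i,1) {};}
    \node[vert,label=below:$v_0$] (b0) at (1,0) {};
    \node[vert,label=below:$v_5$] (b5) at (4,0) {};
    \draw[thick] (b0)--(b1)--(b2)--(b3)--(b4)--(b5);
  \end{scope}
\end{tikzpicture}
\caption{A $k$-cycle and a disjoint edge are exchanged for a path of length $k+1$. Here $k=4$.}
\label{fig:switching}
\end{figure}

Several ingredients come from earlier work. The idea of combining switchings with Stein's method is Johnson's, as is the use of the Stein factor to reach the exponent $3r/2$. Switchings are used for size-biasing in \cite{CGJ}. For $k=3$, our move is the triangle switch of Cooper, Dyer, and Greenhill; see \cite{CDG}, which also proves a Poisson limit for triangle counts. The proofs of Propositions~\ref{prop:subgraph} and~\ref{prop:stein} follow known arguments, and we include them in full.

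\section{Preliminaries}\label{sec:prelims}

All graphs are subgraphs of $K_n$ and are identified with their edge sets. Thus $\abs H$ is the number of edges of $H$, and the vertices of $H$ are the endpoints of these edges. Paths and cycles have no repeated vertices. We fix $d,r\geq3$ and $n>d$ with $nd$ even, and $G$ always denotes the uniformly random $d$-regular graph. A cycle is \emph{short} if its length is at most $r$. We write $\NN=\{0,1,\ldots\}$, $[x]_k=x(x-1)\cdots(x-k+1)$, and
\[
  q=d-1,\qquad \lambda_k=\frac{q^k}{2k},\qquad \eps=\frac{q^{r-1}}{n}.
\]
Constants implied by $O(\cdot)$ are absolute. Since $r^2q^{1-r/2}\leq r^22^{1-r/2}=O(1)$, we have
\begin{align}\label{eq:small}
  r^2q^{r/2}/n=O(\eps),\qquad\text{and in particular}\qquad r^2d/n=O(\eps).
\end{align}
Except in the statement of Theorem~\ref{thm:counts}, we assume throughout that
\begin{align}\label{eq:standing}
  n\geq12r^2d.
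\end{align}
The following bound is proved by the switching argument of McKay \cite{McK}.

\begin{prop}\label{prop:subgraph}
Let $H$ be a graph, possibly empty, with $\P[H\subset G]>0$.
\begin{enumerate}[(a)]
\item If $F$ shares no edge with $H$ and $\abs H+\abs F\leq3r$, then
\[
  \P[F\subset G\mid H\subset G]\leq\frac{2}{(nd)^{\abs F}}\prod_v[d]_{\deg_Fv}.
\]
\item A given cycle of length $k\leq3r$ lies in $G$ with probability at most $2(q/n)^k$. Hence $\E C_k\leq2\lambda_k$.
\item Suppose that $\abs H\leq2r$, $x\neq y$, and $\ell\leq r$. Given $H\subset G$, the probability that $G\setminus H$ contains a path from $x$ to $y$ of length at most $\ell$ is at most $6q^\ell/n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be a graph with $\abs K<3r$ and $\P[K\subset G]>0$, and let $ab\notin K$. In a $d$-regular graph containing $K$ and $ab$, choose an oriented edge $xy\notin K$ such that $x$ is neither $a$ nor a neighbor of $a$, and $y$ is neither $b$ nor a neighbor of $b$. By \eqref{eq:standing}, the number of choices is at least
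\[
  nd-6r-2d(d+1)\geq nd-2rd^2\geq nd\Bigl(1-\frac1{6r}\Bigr).
\]
Replacing $ab,xy$ by $ax,by$ gives a simple $d$-regular graph containing $K$. The original graph can be recovered from the new one and its edges $ax,by\notin K$. Therefore
\[
  \P[ab\in G\mid K\subset G]\leq\frac{(d-\deg_Ka)(d-\deg_Kb)}{nd\,(1-\frac1{6r})}.
\]
To get (a), add the edges of $F$ to $H$ one at a time and use $(1-\frac1{6r})^{3r}\geq\frac12$.

For (b), take $H$ empty and note that $K_n$ has $[n]_k/2k$ cycles of length $k$. For (c), there are at most $n^{j-1}$ paths of length $j$ from $x$ to $y$ in $K_n\setminus H$. By (a), each has conditional probability at most $2dq^{j-1}/n^j\leq3q^j/n^j$. Now sum over $1\leq j\leq\ell$.
\end{proof}

\section{Poisson approximation of cycle counts}\label{sec:poisson}

\subsection{Background on Stein's method}

We write $\dtv(W,Z)=\sup_A\abs{\P[W\in A]-\P[Z\in A]}$. Let $\pi_\mu$ be the Poisson law with mean $\mu>0$, and put $\xi(\mu)=\min(1,1.4\mu^{-1/2})$. We use one standard fact \cite{BE}, \cite[Lemma~1.1.1]{BHJ}: for each $B\subset\NN$ there is a function $f_B$ on $\NN$ with $\abs{f_B}\leq\xi(\mu)$ and
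\begin{align}\label{eq:stein}
  \mu f_B(m+1)-mf_B(m)=\1\{m\in B\}-\pi_\mu(B)\qquad\text{for all $m\in\NN$.}
\end{align}
We apply it to one coordinate at a time; compare \cite[Proposition~10]{CDM} and \cite{PT}. Below, $e_k$ is the $k$th unit vector, and a product such as $W_kg(W-e_k)$ is zero whenever its first factor is.

\begin{prop}\label{prop:stein}
Let $W$ be a bounded random vector in $\NN^s$, and let $Z$ have independent Poisson coordinates with means $\mu_1,\ldots,\mu_s>0$. Suppose that
\[
  \bigl\lvert\E[W_kg(W-e_k)]-\mu_k\E g(W)\bigr\rvert\leq\delta_k
\]
for every $k$ and every $g\colon\NN^s\to[-1,1]$. Then $\dtv(W,Z)\leq\sum_k\xi(\mu_k)\delta_k$.
\end{prop}

\begin{proof}
Take $Z$ independent of $W$ and let $U_k=(W_1,\ldots,W_k,Z_{k+1},\ldots,Z_s)$, so that $U_0=Z$ and $U_s=W$. Fix $A\subset\NN^s$ and $k$, and condition on $(Z_{k+1},\ldots,Z_s)=z$. With $\mu=\mu_k$ in \eqref{eq:stein}, define
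\[
  B(w)=\{m:(w_1,\ldots,w_{k-1},m,z)\in A\},\qquad g(w)=f_{B(w)}(w_k+1).
\]
Since $B(w)$ does not depend on $w_k$, the conditional probabilities of $\{U_k\in A\}$ and $\{U_{k-1}\in A\}$ differ by
\[
  \E\bigl[\1\{W_k\in B(W)\}-\pi_{\mu_k}(B(W))\bigr]=\E\bigl[\mu_kg(W)-W_kg(W-e_k)\bigr].
\]
This is at most $\xi(\mu_k)\delta_k$ in absolute value. Average over $z$ and sum over $k$.
\end{proof}

\subsection{Analyzing switchings}

An \emph{$H$-detour} is a path of length less than $r$ that is not contained in $H$. The two cases in the next proof are like those that arise in \cite{MWW,Joh} when a switching is checked for validity.

\begin{lemma}\label{lem:detour}
Let $H$ have maximum degree at most $2$, with $\abs H\leq2r$ and $\P[H\subset G]>0$. Let $a\neq b$ be vertices of $H$. Given $H\subset G$, the probability that $G$ contains an $H$-detour from $a$ to $b$ is $O(\eps)$.
\end{lemma}

\begin{proof}
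Deleting the edges of $H$ from such a detour leaves one or more pieces. Each is a path in $G\setminus H$ between two distinct vertices of $H$.

If there are at least two pieces, one of them has length at most $r/2$. As $H$ has at most $4r$ vertices, Proposition~\ref{prop:subgraph}(c) and \eqref{eq:small} bound the probability of this case by $(4r)^2\cdot6q^{r/2}/n=O(\eps)$.

Otherwise, the detour follows $H$ for $i\geq0$ steps from $a$ to a vertex $x$, takes at most $r-1-i-j$ steps in $G\setminus H$ to a vertex $y$, and follows $H$ for $j\geq0$ steps to $b$. Given $i$ and $j$, there are at most two possibilities for each of $x$ and $y$. So this case has probability at most
\[
  \sum_{i,j\geq0}4\cdot\frac{6q^{r-1-i-j}}{n}\leq96\eps.\qedhere
\]
\end{proof}

For a graph $\Gamma$, let $S_H(\Gamma)$ be the set of short cycles of $\Gamma$ that are not contained in $H$. We now show that switching $H$ for another graph with the same degrees rarely changes this set.

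\begin{lemma}\label{lem:switch}
Suppose that $\deg_Hv=\deg_{H'}v\leq2$ for all $v$ and that $\abs H\leq2r$. Let $m=\abs{H\triangle H'}$. For any function $g$ from sets of cycles to $[-1,1]$,
\begin{multline*}
  \Bigl\lvert\E\bigl[\1\{H\subset G\}\,g(S_H(G))\bigr]-\E\bigl[\1\{H'\subset G\}\,g(S_{H'}(G))\bigr]\Bigr\rvert\\
  =O(m\eps)\bigl(\P[H\subset G]+\P[H'\subset G]\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\Aa$ and $\Aa'$ be the sets of $d$-regular graphs containing $H$ and $H'$, respectively. Call $\Gamma\in\Aa$ and $\Gamma'\in\Aa'$ \emph{partners} if $\Gamma\setminus H=\Gamma'\setminus H'$. A member of either set has at most one partner in the other. Call a member of $\Aa$ \emph{bad} if it contains an $H$-detour between the endpoints of some edge of $H\triangle H'$, and \emph{good} otherwise. Classify the members of $\Aa'$ in the same way, using $H'$-detours. By Lemma~\ref{lem:detour}, the two sets have $O(m\eps)(\abs\Aa+\abs{\Aa'})$ bad members in all.

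Suppose that $\Gamma\in\Aa$ is good. It contains no edge of $H'\setminus H$, since that edge would itself be a detour. Hence it has a partner, $\Gamma'=(\Gamma\setminus H)\cup H'$. A cycle in $S_H(\Gamma)$ uses no edge of $H\setminus H'$, since the rest of the cycle would be a detour. So the cycle lies in $\Gamma'$, and it has an edge in $\Gamma\setminus H=\Gamma'\setminus H'$. Thus $S_H(\Gamma)\subset S_{H'}(\Gamma')$.

The same reasoning applies to good members of $\Aa'$. So every good graph has a partner, and $S_H(\Gamma)=S_{H'}(\Gamma')$ when both partners are good. Such pairs cancel in
\[
  \sum_{\Gamma\in\Aa}g(S_H(\Gamma))-\sum_{\Gamma'\in\Aa'}g(S_{H'}(\Gamma')).
\]
Each remaining term comes from a bad graph or the partner of one, so there are $O(m\eps)(\abs\Aa+\abs{\Aa'})$ such terms. Divide by the number of $d$-regular graphs.
\end{proof}

\subsection{Applying Stein's method}

We can now prove the main theorem, which contains \eqref{eq:johnson}.

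\begin{thm}\label{thm:counts}
Let $C_k$ be the number of $k$-cycles in a uniformly random $d$-regular graph on $n$ vertices, and let $Z_3,Z_4,\ldots$ be independent Poisson variables with $\E Z_k=(d-1)^k/2k$. There is an absolute constant $c_1$ such that for all $n$ and all $d,r\geq3$,
\[
  \dtv\bigl((C_3,\ldots,C_r),\,(Z_3,\ldots,Z_r)\bigr)\leq\frac{c_1(d-1)^{3r/2-1}}{\sqrt r\,n}.
\]
\end{thm}

\begin{proof}
The right side equals $c_1\eps\sqrt{2\lambda_r}\geq c_1\eps$. If \eqref{eq:standing} fails, then \eqref{eq:small} bounds $\eps$ below by an absolute constant, and the theorem is trivial for large $c_1$. So assume \eqref{eq:standing}.

Let $W=(C_3,\ldots,C_r)$, with coordinates indexed by $3,\ldots,r$. Fix $3\leq k\leq r$ and $g\colon\NN^{r-2}\to[-1,1]$. For each sequence $v_0,\ldots,v_{k+1}$ of distinct vertices, let $H$ consist of the cycle $v_1\cdots v_k$ and the edge $v_0v_{k+1}$, and let $H'$ be the path $v_0v_1\cdots v_{k+1}$. These graphs have the same degrees, and $\abs{H\triangle H'}=4$. Let $X$ be the number of sequences with $H\subset G$, and let $Y$ be the number with $H'\subset G$. The only cycle in $H$ has length $k$, and $H'$ has no cycle. Summing Lemma~\ref{lem:switch} over all sequences therefore gives
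\begin{align}\label{eq:XY}
  \bigl\lvert\E[Xg(W-e_k)]-\E[Yg(W)]\bigr\rvert=O(\eps)(\E X+\E Y).
\end{align}

A sequence counted by $X$ consists of a $k$-cycle with a starting point and a direction, together with an oriented edge that avoids its vertices. Hence $2kC_k(nd-2kd)\leq X\leq2kC_k\,nd$, and Proposition~\ref{prop:subgraph}(b) gives
\begin{align}\label{eq:X}
  \E\Bigl\lvert\frac{X}{2knd}-C_k\Bigr\rvert\leq\frac{4k\lambda_k}{n}.
\end{align}

Next, $G$ has exactly $ndq^k=2knd\lambda_k$ walks of length $k+1$ that never immediately retrace an edge, and $Y$ counts those that are paths. Any other such walk has a segment that goes once around a cycle, of some length $3\leq j\leq k+1$. There are at most $k$ positions for this segment, $2jC_j$ choices for the segment itself, and $q^{k+1-j}$ ways to complete the walk. By Proposition~\ref{prop:subgraph}(b) again,
\begin{align}\label{eq:Y}
  \E\Bigl\lvert\frac{Y}{2knd}-\lambda_k\Bigr\rvert\leq\frac1{2knd}\sum_{j=3}^{k+1}k\cdot2q^j\cdot q^{k+1-j}\leq\frac{2k^2\lambda_k}{n}.
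\end{align}

Now divide \eqref{eq:XY} by $2knd$, noting that $\E X+\E Y\leq2knd\cdot3\lambda_k$. With \eqref{eq:X}, \eqref{eq:Y}, and \eqref{eq:small}, this yields
\[
  \bigl\lvert\E[C_kg(W-e_k)]-\lambda_k\E g(W)\bigr\rvert=O(\eps\lambda_k).
\]
By Proposition~\ref{prop:stein}, the total variation distance is $O(\eps)\sum_{k=3}^r\sqrt{\lambda_k}$. Since $\lambda_{k+1}/\lambda_k=qk/(k+1)\geq3/2$, this is $O(\eps\sqrt{\lambda_r})$.
\end{proof}

This completes the proof of \eqref{eq:johnson}. To keep track of which cycles occur, we apply Lemma~\ref{lem:switch} to a different pair $H,H'$, essentially the switching of \cite{MWW}.

\begin{thm}\label{thm:process}
Let $d,r\geq3$ and $n\geq12r^2d$. Let $\Bb_1,\ldots,\Bb_s$ be disjoint nonempty sets of short cycles in $K_n$, and let $W_j$ be the number of cycles of $\Bb_j$ that lie in $G$. Let $Z_1,\ldots,Z_s$ be independent Poisson variables with means $\mu_j=\sum_{\alpha\in\Bb_j}(d-1)^{\abs\alpha}/[n]_{\abs\alpha}$. Then, for an absolute constant $c_2$,
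\[
  \dtv\bigl((W_1,\ldots,W_s),\,(Z_1,\ldots,Z_s)\bigr)\leq c_2\sum_{j=1}^s\xi(\mu_j)\sum_{\alpha\in\Bb_j}\frac{\abs\alpha(d-1)^{\abs\alpha+r-1}}{n^{\abs\alpha+1}}.
\]
\end{thm}

\begin{proof}
Let $W=(W_1,\ldots,W_s)$. Fix $g\colon\NN^s\to[-1,1]$ and a cycle $\alpha=v_1\cdots v_k$ in $\Bb_j$, and put $I_\alpha=\1\{\alpha\subset G\}$ and $p=(q/n)^k$. For each sequence $u_1,w_1,\ldots,u_k,w_k$ of distinct vertices outside $\alpha$, let $H$ consist of $\alpha$ and the $k$ edges $u_iw_i$, and let $H'$ consist of the $k$ paths $u_iv_iw_i$. Let $X$ and $Y$ count the sequences with $H\subset G$ and with $H'\subset G$, respectively. Since $\abs{H\triangle H'}=4k$, Lemma~\ref{lem:switch} gives
\begin{align}\label{eq:XY2}
  \bigl\lvert\E[Xg(W-e_j)]-\E[Yg(W)]\bigr\rvert=O(k\eps)(\E X+\E Y).
\end{align}

Choosing the oriented edges $u_iw_i$ in turn, each avoiding at most $3k$ vertices, shows that $I_\alpha(nd-6kd)^k\leq X\leq I_\alpha(nd)^k$. Also $Y\leq(dq)^k$. By symmetry of the vertex labels, $[n]_k\E Y$ is the expected number of sequences of $k$ vertex-disjoint oriented two-edge paths in $G$. There are $ndq$ oriented two-edge paths, and each vertex lies on $3dq$ of them, so $[n]_k\E Y\geq(ndq-9kdq)^k$. Since $\E I_\alpha\leq2p$, these bounds give
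\[
  \E\Bigl\lvert\frac{X}{(nd)^k}-I_\alpha\Bigr\rvert\leq\frac{12k^2p}{n},\qquad
  \E\Bigl\lvert\frac{Y}{(nd)^k}-p\Bigr\rvert\leq\frac{9k^2p}{n},\qquad
  \frac{\E X+\E Y}{(nd)^k}\leq3p.
\]
Moreover, $q^k/[n]_k=p\,(1+O(k^2/n))$. Dividing \eqref{eq:XY2} by $(nd)^k$ and using \eqref{eq:small}, we obtain
\[
  \Bigl\lvert\E[I_\alpha g(W-e_j)]-\frac{q^k}{[n]_k}\E g(W)\Bigr\rvert=O(k\eps p)=O\Bigl(\frac{kq^{k+r-1}}{n^{k+1}}\Bigr).
\]
Sum over $\alpha\in\Bb_j$ and apply Proposition~\ref{prop:stein}.
\end{proof}

\begin{rmk}
The corresponding results in \cite{Joh} assume $3\leq r\leq n^{1/10}$ and $3\leq d\leq n^{1/3}$. These conditions imply $n/(r^2d)\geq n^{7/15}\geq3^{14/3}>12$. Thus Theorem~\ref{thm:process} contains \cite[Proposition~10]{Joh}, and taking each $\Bb_j$ to be a single cycle gives \cite[Theorem~7]{Joh}.
\end{rmk}

\end{document}
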